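\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mfH}{\mathfrak{H}}
\newcommand{\mfK}{\mathfrak{K}}
\newcommand{\mfR}{\mathfrak{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Duality for groupoid Fourier algebras]{Duality and isomorphism theorems for the Fourier algebra of a locally compact groupoid}
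\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the character space of the Fourier algebra $A(G)$ of a locally compact groupoid $G$ with Haar system is $G$, and deduce Paterson's duality theorem with both of its hypotheses removed. We then find all isometric isomorphisms between such algebras: $A(G)$ determines $G$ up to reversal of the product over some of the orbits, and this ambiguity can occur. We also show that $G$ is amenable if and only if $A(G)$ has a bounded approximate identity.
\end{abstract}

\maketitle

\section{Introduction}

Three classical theorems tie a locally compact group $G$ to its Fourier algebra $A(G)$. Eymard (\cite{eymard}) proved that the characters of $A(G)$ are the evaluations at the points of $G$. Walter (\cite{wal}) proved that the Banach algebra $A(G)$ determines the product of $G$ as well. Leptin (\cite{leptin}) proved that $A(G)$ has a bounded approximate identity exactly when $G$ is amenable.

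For measured groupoids, the Fourier algebra was introduced by Renault (\cite{ren}), and a version of Leptin's theorem was obtained by Vallin (\cite{vall}). Fourier-Stieltjes algebras of topological groupoids were studied by Ramsay and Walter (\cite{ramwal}) and by Oty (\cite{oty}). The algebra $A(G)$ of the present paper is that of Paterson (\cite{pat}), which is built from continuous Hilbert bundles. Paterson asked whether its character space is $G$. As a substitute, his main theorem (\cite[Theorem 5]{pat}) identifies the group $\Gamma$ of bisections of $G$ with a set $\Phi_{A(G)}$ of multiplicative module maps from $A(G)$ to $C_{0}(G^{0})$. That theorem assumes that $G$, with its Haar system, is locally a product, and that every point of $G$ lies on a global bisection. In addition, a compactness condition is written into the definition of $\Phi_{A(G)}$. Paterson also conjectured a description of the one-sided multiplicative module maps.

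The closest subsequent work is that of DeGaetani and Ghandehari (\cite{dg1,dg2}). In \cite{dg2}, they show that the character space is $G$ when $G$ is \'{e}tale, and record that the general case is open. They also prove Leptin's theorem for the group bundles known as HLS groupoids.

In this paper we treat all three classical theorems for an arbitrary second countable, locally compact Hausdorff groupoid with a Haar system. We show first that the character space of $A(G)$ is always $G$ (Theorem~\ref{th:spec}). It follows that Paterson's duality theorem holds with neither of its hypotheses, that the compactness condition is redundant, and that his one-sided conjecture is true (Theorem~\ref{th:dual}). The proof rests on a local norm estimate in \S 3, which comes from Fell's absorption principle, used in the spirit of Herz's work on groups (\cite{herz}). No local sections of $G$ are needed.

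These results recover the space $G$ from $A(G)$, and one would like to recover the groupoid. Call a homeomorphism $\sigma:G\to H$ a {\em half-isomorphism} if, over each orbit separately, it is an isomorphism or an anti-isomorphism. We prove (Theorem~\ref{th:iso}) that the isometric isomorphisms from $A(H)$ onto $A(G)$ are exactly the maps
\[ \phi\mapsto \phi(a\,\sigma(\cdot)), \]
where $a$ is a bisection of $H$ and $\sigma$ is a half-isomorphism. So $A(G)$ determines $G$ if, for instance, $G$ is principal, or has a dense orbit, or has no one-point orbits. In general it does not: there are non-isomorphic bundles of finite groups over an interval whose Fourier algebras are isometrically isomorphic. Walter's theorem is used for the one-point orbits. Over the other orbits, the product is read off from the values that functions of norm one can take at four points.

For the isomorphism theorem we need a good description of the norm. We show (Theorem~\ref{th:norm}) that $A(G)$ coincides isometrically with the second Fourier space $\cA(G)$ of \cite{pat}, and that its norm is the completely bounded multiplier norm. In the last section we prove Leptin's theorem for groupoids (Theorem~\ref{th:leptin}), and observe that $B(G)$ need not be the multiplier algebra of $A(G)$ for amenable $G$. Thus problems (ii), (iii) and (v) at the end of \cite{pat} are settled completely, and problems (i) and (iv) in part. The questions that remain are listed at the end.

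\section{Preliminaries}

Throughout, $G$ and $H$ are second countable, locally compact Hausdorff groupoids with left Haar systems. The Haar system of $G$ is $\{\la^{u}\}$, and its existence implies that the range and source maps $r,s$ are open. We mostly follow the notation of \cite{pat}. Thus $G^{u}=r^{-1}(u)$, $G_{u}=s^{-1}(u)$, $D=C_{0}(G^{0})$, and $S(f)$ is the support of $f$. Also $f^{\vee}(x)=f(x^{-1})$ and $f^{*}=\ov{f^{\vee}}$. Inner products are conjugate linear in the first variable.

For an invariant set $X\subset G^{0}$, let $G_{X}=r^{-1}(X)$. If $X$ is a single orbit, we call $G_{X}$ a {\em component} of $G$. A {\em bisection} is a set $a\subset G$ which both $r$ and $s$ map homeomorphically onto $G^{0}$. The points of $a$ with range $u$ and with source $u$ are written $a^{u}$ and $a_{u}$. The bisections form a group $\Gamma$, which acts on $G$ by the homeomorphisms $x\mapsto ax=a_{r(x)}x$.

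A {\em $G$-Hilbert bundle} is a continuous field $\mfH=\{\mfH^{u}\}$ of Hilbert spaces over $G^{0}$ with a multiplicative family of unitaries $L_{x}:\mfH^{s(x)}\to\mfH^{r(x)}$, such that the {\em coefficient}
\[ (\xi,\eta)(x)=\lan L_{x}\xi(s(x)),\eta(r(x))\ran \]
is continuous for all $\xi,\eta$ in the space $\Delta_{b}$ of bounded continuous sections. Sections carry the supremum norm. Expanding the square shows that
\[ d_{\xi,\eta}(x)=\norm{L_{x}\xi(s(x))-\eta(r(x))} \]
is a continuous function on $G$. Every vector in a fiber is a value of a continuous section (\cite[10.1]{dix}). So, using cut-off functions, finitely many unit vectors in distinct fibers lie on a compactly supported continuous section of norm $1$. A section is continuous if its pointwise norm is continuous and its inner products with a total family of continuous sections are continuous. The invariant subbundle generated by two sections is countably generated, so we may assume that all bundles are.

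The set of all coefficients is $B(G)$, normed by $\norm{\phi}=\inf\{\norm{\xi}\norm{\eta}:\phi=(\xi,\eta)\}$. We use the following facts from \cite[\S 3]{pat}.
\begin{itemize}
\item[(B1)] $B(G)$ is a unital Banach algebra under pointwise operations, and $\norm{\phi}_{\infty}\leq\norm{\phi}=\norm{\phi^{\vee}}$.
\item[(B2)] Let $P(G)$ be the set of bounded continuous $\phi$ such that the matrix $[\phi(x_{i}^{-1}x_{j})]$ is positive whenever $x_{1},\ldots,x_{n}$ have a common range. Then $P(G)$ is the set of coefficients $(\xi,\xi)$, and it spans $B(G)$.
\item[(B3)] For $b\in D$, the functions $\phi b=\phi\cdot(b\circ r)$ and $b\phi=(b\circ s)\cdot\phi$ are in $B(G)$ and have norm at most $\norm{b}\norm{\phi}$.
\item[(B4)] Pointwise multiplication by $\phi\in B(G)$ extends from $C_{c}(G)$ to a map on $C^{*}(G)$ whose completely bounded norm $\norm{\phi}_{cb}$ is at most $\norm{\phi}$.
\end{itemize}

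The regular bundle $L^{2}(G)$ has fibers $L^{2}(G^{u},\la^{u})$ and action $(L_{x}\xi)(t)=\xi(x^{-1}t)$. Its continuous sections vanishing at infinity form a Hilbert $D$-module $E^{2}$, in which $C_{c}(G)$ is dense. When $f\in C_{c}(G)$ is used as a section, $f^{u}$ is its restriction to $G^{u}$ and $\norm{f}$ is its norm in $E^{2}$. For $f,g\in C_{c}(G)$ we have $(f,g)=g*f^{*}$. The set of these coefficients is $A_{cf}(G)$, and its linear span is $A_{sp}(G)$. The {\em Fourier algebra} $A(G)$ is the closed subalgebra of $B(G)$ that they generate. It lies in $C_{0}(G)$ and contains all coefficients of $E^{2}$.

For $k\in C_{c}(G)$, the right convolution $R_{k}f=f*k$ extends to an adjointable operator on $E^{2}$, with adjoint $R_{k^{*}}$ (\cite[Proposition 8]{pat}). Call $F\in C_{c}(G)$ an {\em averaging function} if $F\geq 0$ and $\int F\,d\la^{u}\leq 1$ for all $u$. Since $(F*f)^{u}=\int F(t)L_{t}f^{s(t)}\,d\la^{u}(t)$, we then have
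\begin{equation}\label{eq:avg}
\norm{(F*f)^{u}}^{2}\leq\int F(t)\|f^{s(t)}\|^{2}\,d\la^{u}(t).
\end{equation}
Given $f_{1},\ldots,f_{n}\in C_{c}(G)$ and $\eps>0$, there is an averaging function with $\norm{F*f_{i}-f_{i}}\leq\eps$ for all $i$. Indeed, take $F$ supported in the neighborhood of $G^{0}$ on which every $d_{f_{i},f_{i}}<\eps$, and with $\int F\,d\la^{u}=1$ for $u\in\bigcup r(S(f_{i}))$.

The following is needed only in \S 5. For a finite measure $\mu$ on $G^{0}$, let $\la^{\mu}=\int\la^{u}\,d\mu(u)$. If $\mu\neq 0$, the image under $s$ of a probability measure equivalent to $\la^{\mu}$ is quasi-invariant (\cite[I.3.6]{rg}). Now let $\mu$ be quasi-invariant, $\nu=\la^{\mu}$ and $\nu_{0}=(d\nu/d\nu^{-1})^{-1/2}\nu$. Every Borel $G$-Hilbert bundle integrates to a representation $\pi$ of $C^{*}(G)$ on its square integrable sections, with
\begin{equation}\label{eq:int}
\lan\pi(k)\xi,\eta\ran=\int\ov{k}\,(\xi,\eta)\,d\nu_{0}\qquad(k\in C_{c}(G)).
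\end{equation}
The regular bundle gives a representation $\Lambda$ on $L^{2}(G,\nu)$, and the $R_{k}$ act boundedly on the same space. The {\em commutation theorem} states that the commutant of $\{R_{k}:k\in C_{c}(G)\}$ on $L^{2}(G,\nu)$ is the weak closure of $\Lambda(C_{c}(G))$. (See \cite{hahn} and \cite[II.1.10]{rg}. The Hilbert algebra is there realized on $L^{2}(G,\nu^{-1})$; multiplication by $(d\nu/d\nu^{-1})^{1/2}$ identifies the two pictures.)

\section{Localization in $A(G)$}

Let $\mfH$ be a $G$-Hilbert bundle. The fiber of $L^{2}(G)\otimes\mfH$ at $u$ is $L^{2}(G^{u},\mfH^{u})$. For $f\in C_{c}(G)$ and $\xi\in\Delta_{b}$, we define two sections of this bundle by
\[ (f\otimes\xi)(t)=f(t)\,\xi(r(t)),\qquad (f\diamond\xi)(t)=f(t)\,L_{t}\xi(s(t)). \]
Both have norm at most $\norm{f}\norm{\xi}$, and
\begin{equation}\label{eq:tensor}
(f\otimes\xi,g\otimes\eta)=(\xi,\eta)\cdot(f,g).
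\end{equation}
The next proposition is the form of Fell's absorption principle that we need.

\begin{proposition}\label{prop:fell}
Let $f,g\in C_{c}(G)$ and $\xi,\zeta\in\Delta_{b}$. Then $f\diamond\zeta$ is a continuous section, and
\begin{gather}
\norm{f\diamond\zeta-f\otimes\xi}\leq\norm{f}\sup_{t\in S(f)}d_{\zeta,\xi}(t),\label{eq:close}\\
(f\diamond\xi,g\diamond\zeta)=(f,hg),\quad\text{where } h(t)=\lan\xi(s(t)),\zeta(s(t))\ran.\label{eq:fell}
\end{gather}
\end{proposition}
\begin{proof}
At $u$, the squared norm of $f\diamond\zeta$ is $\int|f(t)|^{2}\norm{\zeta(s(t))}^{2}d\la^{u}(t)$, and its inner product with $g\otimes\xi$ is $\int\ov{f}g\,(\zeta,\xi)\,d\la^{u}$. Both are continuous in $u$, so the section is continuous. Inequality (\ref{eq:close}) holds because the difference has norm $|f(t)|\,d_{\zeta,\xi}(t)$ at $t$. Lastly, $L_{x}$ takes $f\diamond\xi$ to the function $t\mapsto f(x^{-1}t)L_{t}\xi(s(t))$, and this gives (\ref{eq:fell}).
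\end{proof}

\begin{proposition}\label{prop:unit}
Let $x\in G$, and let $U,V$ be open neighborhoods in $G$ of $s(x)$ and $x$ respectively. There exist $f\in C_{c}(U)$ and $g\in C_{c}(V)$ such that $\norm{f}\norm{g}\leq 2$ and $(f,g)=1$ near $x$.
\end{proposition}
\begin{proof}
Let $u=r(x)$ and $v=s(x)$. Shrinking first $U$ and then $V$, we can suppose that $U$ is relatively compact and $V\cap G^{u}=x(U\cap G^{v})$. Let $m=\la^{v}(U\cap G^{v})=\la^{u}(V\cap G^{u})$, so that $0<m<\infty$. Choose $f_{0}\in C_{c}(U)$ with $0\leq f_{0}\leq 1$ such that the continuous function $I(w)=\int f_{0}\,d\la^{w}$ has $I(v)>m/2$. Choose $g_{0}\in C_{c}(V)$ with $0\leq g_{0}\leq 1$ and $g_{0}=1$ on a neighborhood of $x(S(f_{0})\cap G^{v})$. By compactness, $g_{0}=1$ on $y(S(f_{0})\cap G^{s(y)})$ for all $y$ near $x$. For such $y$,
\[ (f_{0},g_{0})(y)=\int f_{0}(t)g_{0}(yt)\,d\la^{s(y)}(t)=I(s(y)). \]
Take $b,b'\in C_{c}(G^{0})$ with values in $[0,1]$, equal to $1$ near $v$ and near $u$ respectively, and supported in $\{w:I(w)>m/2\}$ and $\{w:\norm{g_{0}^{w}}^{2}<2m\}$ respectively. Put $f=f_{0}\cdot((b/I)\circ r)$ and $g=g_{0}\cdot(b'\circ r)$. Then $(f,g)=1$ near $x$, $\norm{f}^{2}\leq 2/m$ and $\norm{g}^{2}\leq 2m$.
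\end{proof}

Since $(f,g)$ vanishes outside $VU^{-1}$, the algebra $A(G)$ separates the points of $G$ and vanishes at none of them. Also, for compact $K\subset G$, there are finitely many $\psi_{j}\in A_{cf}(G)$ such that the element $e_{K}=1-\prod(1-\psi_{j})$ of $A(G)$ equals $1$ on $K$. The following estimate is the key to duality.

\begin{proposition}\label{prop:local}
Let $\phi\in B(G)$, $x\in G$ and $\eps>0$. There exists $\psi\in A_{cf}(G)$, equal to $1$ near $x$, such that $\norm{\psi}\leq 2$ and
\[ \norm{\phi\psi-\phi(x)\psi}\leq\eps. \]
\end{proposition}
\begin{proof}
By scaling, we can suppose that $\phi=(\xi,\eta)$ with $\norm{\xi},\norm{\eta}\leq 1$. Choose $\zeta\in\Delta_{b}$ with $\zeta(s(x))=L_{x}^{-1}\eta(r(x))$, and let $h$ be as in (\ref{eq:fell}). Then
\[ d_{\xi,\xi}(s(x))=0,\qquad d_{\zeta,\eta}(x)=0,\qquad h(x)=\phi(x). \]
Let $\delta=\eps/6$. Choose a neighborhood $U$ of $s(x)$ on which $d_{\xi,\xi}<\delta$, and a neighborhood $V$ of $x$ on which $d_{\zeta,\eta}<\delta$ and $|h-\phi(x)|<\delta$. Let $\psi=(f,g)$ be given by Proposition~\ref{prop:unit}. By (\ref{eq:tensor})--(\ref{eq:fell}),
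\[ \norm{\phi\psi-(f,hg)}=\norm{(f\otimes\xi,g\otimes\eta)-(f\diamond\xi,g\diamond\zeta)}\leq 2\delta\norm{f}\norm{g}. \]
Also $\norm{(f,hg)-\phi(x)\psi}\leq\norm{f}\norm{(h-\phi(x))g}\leq\delta\norm{f}\norm{g}$. Now add, and use $\norm{f}\norm{g}\leq 2$.
\end{proof}

For \'{e}tale groupoids, the next result is contained in \cite[Corollary 3]{pat} and \cite[\S 2]{dg2}. It shows in particular that $A(G)$ does not depend on the Haar system.

\begin{theorem}\label{th:ideal}
$A(G)$ is an ideal in $B(G)$. It is the closure of $A_{sp}(G)$, and also the closure of $B(G)\cap C_{c}(G)$.
\end{theorem}
\begin{proof}
Let $\phi=(\xi,\eta)\in B(G)$, $f,g\in C_{c}(G)$ and $\delta>0$. For each $t\in S(f)$ there is $\zeta\in\Delta_{b}$ with $d_{\zeta,\xi}(t)=0$. So $S(f)$ is covered by finitely many open sets $U_{i}$ for which there are $\zeta_{i}\in\Delta_{b}$ with $d_{\zeta_{i},\xi}<\delta$ on $U_{i}$. Let $\{p_{i}\}$ be a subordinate partition of unity on $S(f)$. Then $\sum(p_{i}f)\diamond\zeta_{i}-f\otimes\xi$ has norm at most $\delta|f(t)|$ at each $t$, and so has norm at most $\delta\norm{f}$ as a section. Approximate $g\otimes\eta$ in the same way. By (\ref{eq:tensor}) and (\ref{eq:fell}), $\phi\cdot(f,g)$ is in the closure of $A_{sp}(G)$. This closure is therefore an ideal in $B(G)$, and so equals $A(G)$. If $\phi\in B(G)$ has compact support $K$, then $\phi=\phi e_{K}\in A(G)$.
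\end{proof}

\section{Duality for $A(G)$}

Let $G^{+}=G\cup\{\infty\}$ be the one-point compactification of $G$ (with $\infty$ isolated if $G$ is compact), and put $\phi(\infty)=0$ for $\phi\in A(G)$. Since $A(G)$ separates the points of the compact space $G^{+}$, the topology of $G^{+}$ is the weak topology defined by $A(G)$.

\begin{theorem}\label{th:spec}
Every character of $A(G)$ is evaluation at a unique point of $G$, and this identifies the character space of $A(G)$ homeomorphically with $G$.
\end{theorem}
\begin{proof}
By the preceding remark, it is enough to show that every character $\chi$ is an evaluation. Suppose that $\chi$ is not, and let $x\in G$. Distinct characters are linearly independent, so some $\phi\in A(G)$ has $\phi(x)=1$ and $\chi(\phi)=0$. Proposition~\ref{prop:local} gives $\psi_{x}\in A(G)$, equal to $1$ near $x$, with $\norm{\phi\psi_{x}-\psi_{x}}<1$. Hence
\[ |\chi(\psi_{x})|=|\chi(\phi\psi_{x}-\psi_{x})|<1. \]
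Now let $\phi_{0}\in A_{sp}(G)$. As $S(\phi_{0})$ is compact, there are $x_{1},\ldots,x_{n}$ with $\phi_{0}\prod(1-\psi_{x_{j}})=0$. Then $\chi(\phi_{0})\prod(1-\chi(\psi_{x_{j}}))=0$, and so $\chi(\phi_{0})=0$. By Theorem~\ref{th:ideal}, $\chi=0$, which is a contradiction.
\end{proof}

We now recall the objects of \cite[\S 6]{pat}. The set of bounded algebra homomorphisms $\alpha:A(G)\to D$ with $\alpha(\phi b)=\alpha(\phi)b$ for all $b\in D$ is denoted by $\Phi^{r}_{A(G)}$. Let $\Delta^{r}$ be the set of continuous maps $\gamma:G^{0}\to G^{+}$ with $\gamma(u)\in G^{u}\cup\{\infty\}$ for all $u$. (In \cite{pat}, a separate point at infinity is added to each $G^{u}$. By \cite[Proposition 21]{pat}, this gives the same sections.)

\begin{definition}
$\Phi_{A(G)}$ is the set of pairs $(\alpha,\beta)$ of bounded linear maps from $A(G)$ to $D$ such that:
\begin{itemize}
\item[(a)] $\alpha\in\Phi^{r}_{A(G)}$, and $\beta(b\phi)=b\beta(\phi)$ for all $b\in D$, $\phi\in A(G)$;
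\item[(b)] for each $u\in G^{0}$, there is $\phi$ with $\alpha(\phi)(u)\neq 0$;
\item[(c)] $\beta(\phi)\circ J=\alpha(\phi)$ for all $\phi$, for some homeomorphism $J$ of $G^{0}$;
\item[(d)] for each $f\in C_{c}(G)$, the map $g\mapsto\alpha(g*f)$ extends to an element of the space $\mfK(E^{2},D)$ of compact module maps.
\end{itemize}
\end{definition}

For $a\in\Gamma$, let $\alpha^{a}(\phi)(u)=\phi(a^{u})$ and $\beta_{a}(\phi)(u)=\phi(a_{u})$. The sets $\Phi^{r}_{A(G)}$ and $\Phi_{A(G)}$ are given the topology of pointwise convergence on $A(G)\times G^{0}$. The sets $\Delta^{r}$ and $\Gamma$ are given that of pointwise convergence on $G^{0}$, where $a\in\Gamma$ is regarded as the map $u\mapsto(a_{u},a^{u})$.

\begin{theorem}\label{th:dual}
For every $G$, the following hold.
\begin{itemize}
\item[(i)] The map taking $\gamma$ to $\alpha_{\gamma}:\phi\mapsto\phi\circ\gamma$ is a homeomorphism from $\Delta^{r}$ onto $\Phi^{r}_{A(G)}$.
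\item[(ii)] The map $a\mapsto(\alpha^{a},\beta_{a})$ is a homeomorphism from $\Gamma$ onto $\Phi_{A(G)}$. Further, condition {\rm (d)} follows from {\rm (a)}, {\rm (b)} and {\rm (c)}.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $\gamma\in\Delta^{r}$. The set where $|\phi\circ\gamma|\geq\eps$ is contained in the compact set $r(\{|\phi|\geq\eps\})$. So $\phi\circ\gamma\in D$, and clearly $\alpha_{\gamma}\in\Phi^{r}_{A(G)}$. Conversely, let $\alpha\in\Phi^{r}_{A(G)}$. By Theorem~\ref{th:spec}, for each $u$ there is a unique $\gamma(u)\in G^{+}$ with $\alpha(\phi)(u)=\phi(\gamma(u))$ for all $\phi$. The map $\gamma$ is continuous because each $\phi\circ\gamma$ is. If $\gamma(u)\neq\infty$, the module property gives $b(r(\gamma(u)))=b(u)$ for all $b\in D$, so that $\gamma(u)\in G^{u}$. The two topologies agree because $A(G)$ defines the topology of $G^{+}$.

(ii) Suppose that $(\alpha,\beta)$ satisfies (a), (b) and (c). By (i) and (b), $\alpha=\alpha_{\gamma}$ for a continuous section $\gamma:G^{0}\to G$ of $r$. By (c), $\beta(\phi)(Ju)=\phi(\gamma(u))$, and the module property of $\beta$ then gives $s(\gamma(u))=Ju$. So $a=\gamma(G^{0})$ is a bisection, and $(\alpha,\beta)=(\alpha^{a},\beta_{a})$.

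Conversely, for $a\in\Gamma$, the pair $(\alpha^{a},\beta_{a})$ satisfies (a), (b) and (c), with $Ju=s(a^{u})$. For (d), we have $\alpha^{a}(g*f)(u)=\lan k^{u},g^{u}\ran$, where $k(t)=\ov{f(t^{-1}a^{r(t)})}$. The function $k$ is continuous and vanishes outside the compact set $aS(f)^{-1}$. So $k\in E^{2}$, and the map $g\mapsto\lan k,g\ran$ is compact (\cite[p.13]{lance}). Injectivity and the assertion about the topologies follow as in (i).
\end{proof}

\section{The norm of $A(G)$}

The space $\cA(G)$ of \cite[\S 5]{pat} consists of the functions $\phi=\sum_{n=1}^{\infty}(\xi_{n},\eta_{n})$ with $\xi_{n},\eta_{n}\in E^{2}$ and $\sum\norm{\xi_{n}}\norm{\eta_{n}}<\infty$. The infimum of these sums is a complete norm $\norm{\phi}_{1}$. The subspace $A_{sp}(G)$ is dense in $\cA(G)$, and $\norm{\phi}\leq\norm{\phi}_{1}$. We will show that the two norms are equal. The first step is a regularized form of Godement's square root argument (cf. \cite[Proposition 12]{pat} for the \'{e}tale case).

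\begin{proposition}\label{prop:root}
Let $\phi=\sum_{i=1}^{n}(f_{i},g_{i})$, where $f_{i},g_{i}\in C_{c}(G)$, and let
\[ c=\sup_{u}\Big(\sum\norm{f_{i}^{u}}^{2}\Big)^{1/2}\,\sup_{v}\Big(\sum\norm{g_{i}^{v}}^{2}\Big)^{1/2}. \]
Then $\phi$ is a $\norm{.}_{1}$-limit of coefficients $(\xi,\eta)$ with $\xi,\eta\in E^{2}$ and $\norm{\xi}\norm{\eta}\leq c$. In particular, $\norm{\phi}_{1}\leq c$.
\end{proposition}
\begin{proof}
Let $\mfR$ be the unital $C^{*}$-algebra of operators on $E^{2}$ generated by the $R_{k}$. For $f,g,k\in C_{c}(G)$,
\begin{equation}\label{eq:bal}
(f*k,g)=g*k^{*}*f^{*}=(f,g*k^{*}).
\end{equation}
By continuity, $(R\xi,\eta)=(\xi,R^{*}\eta)$ for all $R\in\mfR$ and $\xi,\eta\in E^{2}$.

Regard $\mathbf{f}=(f_{i})$ and $\mathbf{g}=(g_{i})$ as elements of the Hilbert module $(E^{2})^{n}$, so that $c=\norm{\mathbf{f}}\norm{\mathbf{g}}$. Let $V:E^{2}\to(E^{2})^{n}$ be the column with entries $R_{f_{i}}$. For $\eps>0$, the operator $W=V(V^{*}V+\eps)^{-1/2}$ is a contraction whose entries $W_{i}$ lie in $\mfR$. Put $\xi=W^{*}\mathbf{f}$ and $\eta=W^{*}\mathbf{g}$. Then $\norm{\xi}\norm{\eta}\leq c$, and
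\[ (\xi,\eta)=\sum_{i}(W_{i}W^{*}\mathbf{f},g_{i}). \]
It remains to see that $WW^{*}\mathbf{f}\to\mathbf{f}$ as $\eps\to 0$. Now $(1-WW^{*})V=\eps V(V^{*}V+\eps)^{-1}$ has norm at most $\eps^{1/2}$. So $WW^{*}\to 1$ pointwise on the closure of the range of $V$. This closure contains $\mathbf{f}$, since $VF=(F*f_{i})$ for every averaging function $F$.
\end{proof}

For $\phi\in A_{sp}(G)$, define
\begin{equation}\label{eq:N}
N(\phi)=\sup\left|\int\ov{k(x)}\,\phi(x)\,p(s(x))\,q(r(x))\,d\nu_{0}(x)\right|.
\end{equation}
The supremum is over all quasi-invariant probability measures $\mu$, all $p,q\geq 0$ in the unit ball of $L^{2}(\mu)$, and all $k\in C_{c}(G)$ with $\norm{k}_{C^{*}(G)}\leq 1$. The next proof begins with the separation argument familiar from the factorization theorems of Grothendieck, Pietsch and Haagerup.

\begin{proposition}\label{prop:N}
$\norm{\phi}_{1}\leq N(\phi)$ for all $\phi\in A_{sp}(G)$.
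\end{proposition}
\begin{proof}
Let $\omega$ be a linear functional of norm $1$ on $\cA(G)$. We have to show that $|\omega(\phi)|\leq N(\phi)$. Let $Y$ be the one-point compactification of $G^{0}$. The functions
\[ (u,v)\mapsto\sum_{i=1}^{n}\left(\norm{f_{i}^{u}}^{2}+\norm{g_{i}^{v}}^{2}-2\re\omega((f_{i},g_{i}))\right)\qquad(f_{i},g_{i}\in C_{c}(G)) \]
form a convex cone of real continuous functions on $Y\times Y$. By Proposition~\ref{prop:root}, none of them is strictly negative everywhere. By the Hahn-Banach theorem, some probability measure on $Y\times Y$ gives all of them non-negative integrals. Let $\mu_{1},\mu_{2}$ be the restrictions to $G^{0}$ of its marginals, and write $\norm{f}_{\mu}^{2}=\int\norm{f^{u}}^{2}d\mu(u)$. Taking $n=1$ and rescaling $f$ and $g$, we get
\[ |\omega((f,g))|\leq\norm{f}_{\mu_{1}}\norm{g}_{\mu_{2}}. \]

The $\mu_{j}$ need not be dominated by a quasi-invariant measure, so we smooth them. For an averaging function $F$ and $\psi\in A_{sp}(G)$, let $\omega_{F}(\psi)=\omega(F*\psi*F^{*})$. Then $\omega_{F}((f,g))=\omega((F*f,F*g))$. So $\omega_{F}(\phi)$ can be made arbitrarily close to $\omega(\phi)$, and it is enough to show that $|\omega_{F}(\phi)|\leq N(\phi)$. Let $\mu_{j}'$ be the image of $F\,d\la^{\mu_{j}}$ under $s$. It has mass at most $1$, and by (\ref{eq:avg}),
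\[ |\omega_{F}((f,g))|\leq\norm{f}_{\mu_{1}'}\norm{g}_{\mu_{2}'}. \]
Let $\mu$ be the image under $s$ of a probability measure equivalent to $\la^{\mu_{1}+\mu_{2}}$. Then $\mu$ is quasi-invariant, and $\mu_{1}'=p^{2}\mu$, $\mu_{2}'=q^{2}\mu$ for some $p,q\geq 0$ in the unit ball of $L^{2}(\mu)$.

Write $pf$ for $(p\circ r)f\in L^{2}(G,\nu)$, and let $P,Q$ be the projections onto the closures of $pC_{c}(G)$ and $qC_{c}(G)$. By the last inequality, there is a contraction $T=QTP$ on $L^{2}(G,\nu)$ with
\[ \omega_{F}((f,g))=\lan T(pf),qg\ran. \]
The ranges of $P$ and $Q$ are invariant under the self-adjoint family $\{R_{k}\}$, so $P$ and $Q$ commute with every $R_{k}$. By (\ref{eq:bal}), so does $T$. By the commutation theorem and Kaplansky's density theorem, $T$ is a weak limit of contractions in $\Lambda(C^{*}(G))$. Now $\Lambda$ maps the open unit ball of $C^{*}(G)$ onto that of its image. So there is a net $k_{i}$ in $C_{c}(G)$ with $\norm{k_{i}}_{C^{*}(G)}\leq 1$ and $\Lambda(k_{i})\to T$ weakly. By (\ref{eq:int}) and linearity,
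\[ \omega_{F}(\phi)=\lim_{i}\int\ov{k_{i}}\,\phi\,(p\circ s)(q\circ r)\,d\nu_{0}, \]
and so $|\omega_{F}(\phi)|\leq N(\phi)$.
\end{proof}

For measured groupoids, the equality of the coefficient norm and the completely bounded norm is due to Renault (\cite{ren}).

\begin{theorem}\label{th:norm}
\begin{itemize}
\item[(i)] $\cA(G)=A(G)$, and $\norm{\phi}_{1}=\norm{\phi}=\norm{\phi}_{cb}$ for all $\phi\in A(G)$.
\item[(ii)] The coefficients $(f,g)$ with $f,g\in C_{c}(G)$ and $\norm{f},\norm{g}\leq 1$ are dense in the unit ball of $A(G)$.
\item[(iii)] If $G^{0}$ is the union of closed invariant sets $X_{1},X_{2}$, then for all $\phi\in A(G)$,
\[ \norm{\phi}=\max_{j=1,2}\|\phi|_{G_{X_{j}}}\|_{B(G_{X_{j}})}. \]
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $\phi\in A_{sp}(G)$. The integral in (\ref{eq:N}), with $\ov{\phi}$ in place of $\phi$, is $\lan\pi_{0}(\phi k)p,q\ran$, where $\pi_{0}$ is the integrated form of the trivial bundle $G^{0}\times\C$. So $N(\ov{\phi})\leq\norm{\phi}_{cb}$. Since $\ov{(f,g)}=(\ov{f},\ov{g})$, Proposition~\ref{prop:N} and (B4) give
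\[ \norm{\phi}_{1}=\|\ov{\phi}\|_{1}\leq N(\ov{\phi})\leq\norm{\phi}_{cb}\leq\norm{\phi}\leq\norm{\phi}_{1}. \]
As $A_{sp}(G)$ is dense in both $\cA(G)$ and $A(G)$, (i) follows.

(ii) By (i), the finite sums $\sum(f_{i},g_{i})$ with $\sum\norm{f_{i}}\norm{g_{i}}<1$ are dense in the unit ball. Rescale so that $\norm{f_{i}}=\norm{g_{i}}$, and use Proposition~\ref{prop:root} and the density of $C_{c}(G)$ in $E^{2}$.

(iii) Restriction is contractive. So we can suppose that $\phi\in A_{sp}(G)$, and need only prove ``$\leq$''. Let $c^{2}$ exceed the maximum. Write $\phi=(\xi_{j},\eta_{j})$ on $G_{X_{j}}$, for a $G_{X_{j}}$-Hilbert bundle and sections of norm at most $c$. Using the first bundle over $X_{1}$ and the second over $G^{0}\setminus X_{1}$, we get a Borel $G$-Hilbert bundle and Borel sections $\xi,\eta$, bounded by $c$, with $\phi=(\xi,\eta)$. By (\ref{eq:int}), the integral in (\ref{eq:N}) is $\lan\pi(k)(p\xi),q\eta\ran$. Hence $\norm{\phi}\leq N(\phi)\leq c^{2}$.
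\end{proof}

\section{Isometric isomorphisms of Fourier algebras}

We begin by showing how the norm of $A(G)$ detects the ternary product $xy^{-1}z$. A {\em cell} of $G$ is a non-empty set of the form $G^{u}\cap G_{v}$. A quadruple $(x,y,z,w)$ in $G$ is a {\em square} if
\[ s(x)=s(y),\quad r(y)=r(z),\quad s(z)=s(w),\quad r(w)=r(x). \]
The square is {\em flat} if $w=xy^{-1}z$. It is {\em proper} if its entries lie in four different cells, that is, if $r(x)\neq r(y)$ and $s(y)\neq s(z)$.

\begin{definition}
For an arbitrary quadruple $(x,y,z,w)$ in $G$, let $\Omega(x,y,z,w)$ be the intersection of $\T^{4}$ with the closure of
\[ \{(\phi(x),\phi(y),\phi(z),\phi(w)):\phi\in A(G),\ \norm{\phi}\leq 1\}. \]
The quadruple is {\em rigid} if $\Omega(x,y,z,w)$ is non-empty and all of its points $c$ satisfy $c_{1}c_{3}=c_{2}c_{4}$.
\end{definition}

\begin{proposition}\label{prop:rigid}
\begin{itemize}
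\item[(i)] If $(x,y,z,w)$ is rigid, then $\{r(x),r(z)\}=\{r(y),r(w)\}$ as unordered pairs, and the same holds for $s$.
\item[(ii)] If $x,y$ lie in the same cell, then $(y,x,y,yx^{-1}y)$ is rigid.
\item[(iii)] A proper square is rigid if and only if it is flat.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $b\in D$ have norm $1$ and take arbitrarily prescribed values in $\T$ on the set $\{r(x),r(y),r(z),r(w)\}$. By (B3), $\Omega$ is invariant under multiplication by $(b(r(x)),\ldots,b(r(w)))$. Hence $b(r(x))b(r(z))=b(r(y))b(r(w))$ for all such $b$, which gives the assertion for $r$. The argument for $s$ is the same.

Before proving (ii) and (iii), we show that $c_{1}c_{3}=c_{2}c_{4}$ on $\Omega$ for every flat square. Let $c\in\Omega$ be the limit of the values of $\phi_{n}=(\xi_{n},\eta_{n})$, where $\norm{\xi_{n}},\norm{\eta_{n}}\leq 1+1/n$. Then
\[ \norm{L_{x}\xi_{n}(s(x))-\ov{c_{1}}\,\eta_{n}(r(x))}^{2}\leq 2(1+1/n)^{2}-2\re(\ov{c_{1}}\phi_{n}(x))\to 0, \]
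and similarly for $y,z,w$. Since $L_{w}=L_{x}L_{y}^{-1}L_{z}$, the first three relations give
\[ \norm{L_{w}\xi_{n}(s(w))-\ov{c_{1}}c_{2}\ov{c_{3}}\,\eta_{n}(r(w))}\to 0. \]
Comparing this with the fourth, and noting that $\norm{\eta_{n}(r(w))}\to 1$, we get $c_{1}c_{3}=c_{2}c_{4}$.

(ii) The quadruple is a flat square, so we need only show that $\Omega\neq\emptyset$. Let $v=s(x)$ and $t=x^{-1}y$, so that the quadruple is $(xt,x,xt,xt^{2})$. Let $\kappa$ be in the spectrum of the unitary $L_{t}$ on $L^{2}(G^{v})$, and let $\zeta$ be a unit vector with $\norm{L_{t}\zeta-\kappa\zeta}$ small. Choose $\xi,\eta\in E^{2}$ of norm $1$ with $\xi(v)=\zeta$ and $\eta(r(x))=L_{x}\zeta$. Then $(\xi,\eta)(xt^{j})=\lan L_{t}^{j}\zeta,\zeta\ran$ is close to $\ov{\kappa}^{j}$ for $j=0,1,2$. So $(\ov{\kappa},1,\ov{\kappa},\ov{\kappa}^{2})\in\Omega$.

(iii) Let $v=s(z)$ and $t=w^{-1}xy^{-1}z\in G^{v}\cap G_{v}$. Take $\kappa$ and $\zeta$ for $L_{t}$ as in (ii). Since the square is proper, there are $\xi,\eta\in E^{2}$ of norm $1$ with
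\[ \xi(v)=\zeta,\quad\eta(r(z))=L_{z}\zeta,\quad\xi(s(y))=L_{y^{-1}z}\zeta,\quad\eta(r(x))=L_{xy^{-1}z}\zeta. \]
The coefficient $(\xi,\eta)$ equals $1$ at $x,y,z$, and equals $\lan\zeta,L_{t}\zeta\ran$ at $w$. So $(1,1,1,\kappa)\in\Omega$ for every $\kappa$ in the spectrum of $L_{t}$. In particular $\Omega\neq\emptyset$, and a flat proper square is rigid. If the square is not flat, then $t\neq v$. As $\la^{v}$ has full support, $L_{t}\neq 1$. So we can take $\kappa\neq 1$, and the square is not rigid.
\end{proof}

Let $\theta:G\to H$ be a continuous map, and write $x'=\theta(x)$. We say that $\theta$ is {\em affine} on a component if, for every flat square $(x,y,z,w)$ in that component, $x'y'^{-1}z'$ is defined and equals $w'$. We say that $\theta$ is {\em anti-affine} there if the same holds with $z'y'^{-1}x'$ in place of $x'y'^{-1}z'$. Equivalently, $x\mapsto\theta(x)^{-1}$ is affine.

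Let $X_{+}(\theta)$ be the union of the orbits over which $\theta$ is affine, and $X_{-}(\theta)$ the union of those over which it is anti-affine. {\em These sets are closed.} Indeed, in the space of triples $(x,y,z)$ with $xy^{-1}z$ defined, the triples at which the required identity fails form an open set. The map $(x,y,z)\mapsto r(y)$ on this space is open, because $r$ and $s$ are open. For the same reason, the saturation of an open subset of $G^{0}$ is open.

\begin{proposition}\label{prop:affine}
Let $\theta:G\to H$ be a homeomorphism such that $\phi\mapsto\phi\circ\theta$ is an isometry from $A(H)$ onto $A(G)$. Then $\theta$ maps cells onto cells and components onto components, and $G^{0}=X_{+}(\theta)\cup X_{-}(\theta)$.
\end{proposition}
\begin{proof}
Both $\theta$ and its inverse preserve rigid quadruples. If $x,y$ lie in one cell, then parts (ii) and (i) of Proposition~\ref{prop:rigid} give $r(x')=r(y')$ and $s(x')=s(y')$. The same applies to the inverse map, so $\theta$ maps cells onto cells.

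Next let $(x,y,z,w)$ be a proper flat square. Its image is rigid and has entries in four different cells. Part (i) of Proposition~\ref{prop:rigid} offers two ways to match the ranges and two ways to match the sources. Two of the four combinations would put two entries in one cell. The other two say that either $(x',y',z',w')$ or $(z',y',x',w')$ is a proper square. Rigidity is unaffected by exchanging the first and third entries. So by part (iii), exactly one of the following holds:
\begin{itemize}
\item[$(+)$] $s(x')=s(y')$, $r(y')=r(z')$ and $w'=x'y'^{-1}z'$;
\item[$(-)$] $r(x')=r(y')$, $s(y')=s(z')$ and $w'=z'y'^{-1}x'$.
\end{itemize}

Call two elements {\em adjacent} if they have the same range or the same source, but not both. Two adjacent elements occur as $\{x,y\}$ or $\{y,z\}$ in some proper flat square. So $\theta$ preserves adjacency, as does its inverse. Two elements are in the same component exactly when they lie in one cell or are joined by a chain of adjacent pairs. Hence $\theta$ maps components onto components. Now fix an orbit $O$.

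{\em Case 1: $O$ has at least two points.} Give an adjacent pair in $G_{O}$ the sign $+$ if its image shares the same kind of endpoint (range or source) as the pair does, and the sign $-$ otherwise. Fix $y\in G_{O}$. There are elements $x$ adjacent to $y$ with $s(x)=s(y)$, and elements $z$ adjacent to $y$ with $r(z)=r(y)$. Any such $x,z$ give a proper flat square $(x,y,z,xy^{-1}z)$, so $\{x,y\}$ and $\{y,z\}$ have the same sign. Thus all adjacent pairs containing $y$ have the same sign. Any two elements of $G_{O}$ are joined by a chain of adjacent pairs, so the sign is constant on $G_{O}$.

Composing $\theta$ with the inversion of $H$ if necessary, we can suppose that the sign is $+$. Then on $G_{O}$, the map $\theta$ preserves equality of ranges and equality of sources, and
\begin{equation}\label{eq:div}
x'y'^{-1}=w'z'^{-1}
\end{equation}
for every proper flat square $(x,y,z,w)$. We extend (\ref{eq:div}) to the other flat squares. Suppose first that $r(x)\neq r(y)$ and $s(y)=s(z)$. Choose $t\in G^{s(y)}$ with $s(t)\neq s(y)$. Then $(x,y,yt,xt)$ and $(w,z,yt,xt)$ are proper flat squares, so both sides of (\ref{eq:div}) equal $(xt)'((yt)')^{-1}$. Suppose next that $r(x)=r(y)$. Choose $p\in G_{s(y)}$ with $r(p)\neq r(y)$, and let $q=py^{-1}z$. The cases already treated apply to the flat squares $(x,p,q,w)$ and $(p,y,z,q)$. So
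\[ x'y'^{-1}=(x'p'^{-1})(p'y'^{-1})=(w'q'^{-1})(q'z'^{-1})=w'z'^{-1}. \]
Thus $\theta$ is affine on $G_{O}$.

{\em Case 2: $O=\{u\}$.} Then $K=G_{O}=G^{u}$ is a locally compact group with Haar measure $\la^{u}$. The component $K'=\theta(K)$ is a single cell, and so is a group of the same kind. Restriction is a contraction from $A(G)$ to $A(K)$. By \cite{eymard}, every $\psi\in A(K)$ is the coefficient of two vectors in $L^{2}(K)$ whose norms have product $\norm{\psi}$. These vectors extend to elements of $E^{2}$ with the same norms. So $A(K)$ is isometrically a quotient of $A(G)$, and likewise $A(K')$ is a quotient of $A(H)$. Hence composition with $\theta$ is an isometric algebra isomorphism from $A(K')$ onto $A(K)$. Walter's theorem (\cite{wal}) states that such a map is composition with $x\mapsto c\,\tau(x)$, where $c\in K'$ and $\tau:K\to K'$ is an isomorphism or an anti-isomorphism. So $\theta$ is affine or anti-affine on $K$.
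\end{proof}

\begin{definition}
A {\em half-isomorphism} is a homeomorphism $\sigma:G\to H$ which maps each component of $G$ onto a component of $H$, either isomorphically or anti-isomorphically.
\end{definition}

\begin{theorem}\label{th:iso}
The isometric algebra isomorphisms from $A(H)$ onto $A(G)$ are exactly the maps $\Theta$ of the form
\[ \Theta(\phi)(x)=\phi(a\,\sigma(x)), \]
where $a$ is a bisection of $H$ and $\sigma:G\to H$ is a half-isomorphism. The pair $(a,\sigma)$ is determined by $\Theta$. In particular, $A(G)$ and $A(H)$ are isometrically isomorphic if and only if $G$ and $H$ are half-isomorphic.
\end{theorem}
\begin{proof}
Let $\Theta$ be an isometric isomorphism. By Theorem~\ref{th:spec}, $\Theta(\phi)=\phi\circ\theta$ for a unique homeomorphism $\theta:G\to H$, and Proposition~\ref{prop:affine} applies. Write $X_{\pm}=X_{\pm}(\theta)$.

We claim that $a=\theta(G^{0})$ is a bisection. On a component where $\theta$ is affine, it preserves equality of ranges and equality of sources. It also reflects them. For suppose that $r(x')=r(y')$, and choose $z\in G^{r(x)}\cap G_{s(y)}$. Then $z'$ and $y'$ lie in one cell, hence so do $z$ and $y$, and $r(x)=r(y)$. Sources are treated in the same way. On a component where $\theta$ is anti-affine, the same statements hold with $r$ and $s$ exchanged in $H$.

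Now let $v\in H^{0}$, and let $x\in G$ be the point with $x'=v$. By what has just been said, there is exactly one $u\in G^{0}$ with $r(u')=v$. It is $r(x)$ if $x\in G_{X_{+}}$, and $s(x)$ if $x\in G_{X_{-}}$. So the continuous map $u\mapsto r(u')$ is a bijection from $G^{0}$ onto $H^{0}$. Its inverse is continuous on each of the two closed sets $H^{0}\cap\theta(G_{X_{\pm}})$, which cover $H^{0}$. Thus $r$ maps $a$ homeomorphically onto $H^{0}$. So does $s$, by the same argument, and the claim is proved.

Translation by a bisection maps each component affinely onto itself. So the homeomorphism $\sigma(x)=a^{-1}\theta(x)$ is affine or anti-affine on each component, and it maps $G^{0}$ onto $H^{0}$. Since $xy=x\,s(x)^{-1}y$, an affine map that preserves units is multiplicative, and an anti-affine one reverses products. Hence $\sigma$ is a half-isomorphism. Any factorization $\theta=a\sigma$ has $a=\theta(G^{0})$, which gives uniqueness.

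For the converse, we treat $a$ and $\sigma$ separately. If $\phi=(\xi,\eta)\in B(H)$, then $y\mapsto\phi(ay)$ is the coefficient $(\xi,\tilde{\eta})$, where $\tilde{\eta}(v)=L_{a_{v}}^{-1}\eta(r(a_{v}))$ is a continuous section with the same norm as $\eta$. So translation by $a$ is an isometric automorphism of $B(H)$. It preserves compactness of supports, and so preserves $A(H)$ by Theorem~\ref{th:ideal}.

Now let $\sigma$ be a half-isomorphism. The positivity condition in (B2) involves one component at a time, and an anti-isomorphism only transposes the matrices concerned. So composition with $\sigma$ takes $P(H)$ into $P(G)$, and hence $B(H)$ into $B(G)$. If $\phi\in B(H)\cap C_{c}(H)$, then $\phi\circ\sigma\in A(G)$ by Theorem~\ref{th:ideal}. The closed invariant sets $Y_{\pm}=X_{\pm}(\sigma)$ cover $G^{0}$. On $G_{Y_{+}}$, the map $\sigma$ is a continuous homomorphism, and pulling back bundles shows that the restriction of $\phi\circ\sigma$ has norm at most $\norm{\phi}$. On $G_{Y_{-}}$, the map $x\mapsto\sigma(x)^{-1}$ is a continuous homomorphism, and the restriction has norm at most $\norm{\phi^{\vee}}=\norm{\phi}$. By Theorem~\ref{th:norm}(iii), $\norm{\phi\circ\sigma}\leq\norm{\phi}$. By density, composition with $\sigma$ is a contraction from $A(H)$ to $A(G)$. The inverse of $\sigma$ is also a half-isomorphism, so this contraction is a surjective isometry.
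\end{proof}

\begin{corollary}\label{cor:walter}
Suppose that $A(G)$ and $A(H)$ are isometrically isomorphic. Then $G$ and $H$ are isomorphic as topological groupoids in each of the following cases:
\begin{itemize}
\item[(i)] $G$ has a dense orbit;
\item[(ii)] every component of $G$ that is an abelian group has exponent at most $2$.
\end{itemize}
Case {\rm (ii)} includes all principal groupoids and all groupoids without one-point orbits.
\end{corollary}
\begin{proof}
Let $\sigma:G\to H$ be a half-isomorphism and $Y_{\pm}=X_{\pm}(\sigma)$. In case (i), one of the closed sets $Y_{\pm}$ contains the dense orbit and so equals $G^{0}$. Then $\sigma$ or $x\mapsto\sigma(x)^{-1}$ is an isomorphism. For (ii), note that a component on which $\sigma$ both preserves and reverses products is an abelian group. So $\sigma(x)=\sigma(x)^{-1}$ on $G_{Y_{+}\cap Y_{-}}$. The map equal to $\sigma(x)$ on $G_{Y_{+}}$ and to $\sigma(x)^{-1}$ on $G_{Y_{-}}$ is therefore well defined. It is an isomorphism, and it and its inverse are continuous on each of two closed sets covering their domains.
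\end{proof}

Some hypothesis is necessary in the corollary, so that Walter's theorem does not carry over word for word.

\begin{example}
Let $K=\Z_{7}\rtimes C$ be the non-abelian group of order $21$, where $C$ has order $3$. Let
\[ G=\{(t,k)\in[-1,1]\times K:t\neq 0\text{ or }k\in C\}. \]
This is an open subgroupoid of the trivial group bundle, and so is \'{e}tale. Let $H$ be the same space with the product reversed in the fibers over $t<0$. The new product is continuous because $C$ is abelian. The identity map is a half-isomorphism, so $A(G)=A(H)$ isometrically.

Suppose that there is an isomorphism from $G$ onto $H$. It fixes the point $0$ of the base and permutes the two half-intervals. By connectedness, it is given over one half-interval by a single automorphism $\tau_{1}$ of $K$, and over the other by a single anti-automorphism $\tau_{2}$. By continuity at $0$, these agree on $C$. Then $k\mapsto\tau_{1}^{-1}(\tau_{2}(k)^{-1})$ is an automorphism of $K$ which inverts a generator $c$ of $C$. But $\operatorname{Aut}(\Z_{7})$ is abelian, so $c$ and its image under any automorphism of $K$ act in the same way on $\Z_{7}$, whereas $c$ and $c^{-1}$ do not. So $G$ and $H$ are not isomorphic.
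\end{example}

The ambiguity disappears if one also remembers the norms of $2\times 2$ matrices of functions, in the following sense. Let $I_{2}$ be the pair groupoid on $\{1,2\}$.

\begin{corollary}
Let $\theta:G\to H$ be a homeomorphism. Composition with $\theta\times\mathrm{id}$ is an isometry from $A(H\times I_{2})$ onto $A(G\times I_{2})$ if and only if $\theta=a\sigma$ for a bisection $a$ of $H$ and an isomorphism $\sigma:G\to H$.
\end{corollary}
\begin{proof}
The points $(x,1,1)$ and $(x,1,2)$ have the same range, and their images have different sources. So $\theta\times\mathrm{id}$ is anti-affine on no component. Now apply Theorem~\ref{th:iso} to $G\times I_{2}$ and $H\times I_{2}$.
\end{proof}

\section{Approximate identities}

By \cite[Proposition 2.2.13]{adr}, $G$ is (topologically) {\em amenable} if and only if there are $h_{n}\in P(G)\cap C_{c}(G)$ with $h_{n}\leq 1$ on $G^{0}$ and $h_{n}\to 1$ uniformly on compact sets. For the harder half of the next theorem, we adapt the classical method of finding an invariant vector as the point of least norm in a convex hull.

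\begin{theorem}\label{th:leptin}
$A(G)$ has a bounded approximate identity if and only if $G$ is amenable. In that case it has one bounded by $1$.
\end{theorem}
\begin{proof}
Let $G$ be amenable, and write $h_{n}=(\zeta_{n},\zeta_{n})$ with $\norm{\zeta_{n}}\leq 1$. By Theorem~\ref{th:ideal}, $h_{n}\in A(G)$. Also $d_{\zeta_{n},\zeta_{n}}^{2}\leq 2-2\re h_{n}\to 0$ uniformly on compact sets. By (\ref{eq:tensor})--(\ref{eq:fell}), for $f,g\in C_{c}(G)$,
\[ \norm{h_{n}\cdot(f,g)-(f,(h_{n}\circ s)g)}\to 0. \]
Since $(h_{n}\circ s)g\to g$ in $E^{2}$ and $A_{sp}(G)$ is dense, $\{h_{n}\}$ is an approximate identity.

Conversely, suppose that $A(G)$ has a bounded approximate identity. Multiplying it by the functions $e_{K}$ of \S 3 shows that it tends to $1$ uniformly on compact sets. By Theorem~\ref{th:norm}(ii), there is then a constant $M$ with the following property. For each compact set there are $f,g\in C_{c}(G)$ with $\norm{f},\norm{g}\leq M$ and $\re(f,g)\geq 1/2$ on that set.

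Let $K=K^{-1}$ be a compact set containing $X=r(K)$, and let $N\geq 1$. Choose compact sets $K_{0}=X,K_{1},\ldots,K_{N+2}$ such that $K_{n}\cup KK_{n}$ lies in the interior of $K_{n+1}$. Take $f,g$ as above for $K_{N+2}$. For $u\in X$, let $C_{n}(u)\subset L^{2}(G^{u})$ be the closed convex hull of $\{L_{t}f^{s(t)}:t\in K_{n}\cap G^{u}\}$, and let $m_{n}(u)$ be its distance from $0$. Pairing with $g^{u}$ gives the last inequality in
\[ M\geq m_{0}(u)\geq\cdots\geq m_{N+2}(u)\geq 1/(2M). \]
For $x\in K$ we have $L_{x}C_{n}(s(x))\subset C_{n+1}(r(x))$. Applying this to $x^{-1}$ gives $m_{n}(s(x))\leq m_{n-1}(r(x))$. Further,
\[ m_{n}(u)=\sup_{\eta\in E^{2},\,\norm{\eta}\leq 1}\ \min_{t\in K_{n}\cap G^{u}}\re(f,\eta)(t), \]
so that $m_{n}$ is lower semicontinuous on $X$.

We claim that for $1\leq n\leq N$ there is $\zeta_{n}\in C_{c}(G)$ such that
\begin{equation}\label{eq:sel}
\zeta_{n}^{u}\in C_{n+1}(u),\qquad\norm{\zeta_{n}^{u}}^{2}<m_{n}(u)^{2}+1/N\qquad(u\in X).
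\end{equation}
Fix $u_{0}\in X$. The map $t\mapsto L_{t}f^{s(t)}$ is norm continuous on $G^{u_{0}}$, and $\la^{u_{0}}$ has full support. So the point of least norm in $C_{n}(u_{0})$ can be approximated by $(F*f)^{u_{0}}$, where $F\in C_{c}(G)$ is non-negative, is supported in $K_{n+1}$, and has $\int F\,d\la^{u}=1$ for $u$ near $u_{0}$. By lower semicontinuity, $F*f$ satisfies (\ref{eq:sel}) for $u\in X$ near $u_{0}$. Both conditions in (\ref{eq:sel}) are convex, so a partition of unity proves the claim.

Let $x\in K$ and $u=r(x)$. The vectors $L_{x}\zeta_{n}^{s(x)}$ and $\zeta_{n}^{u}$ lie in $C_{n+2}(u)$, and have squared norms at most $m_{n-1}(u)^{2}+1/N$. By the parallelogram law,
\[ d_{\zeta_{n},\zeta_{n}}(x)^{2}\leq 4\left(m_{n-1}(u)^{2}-m_{n+2}(u)^{2}+1/N\right). \]
Let $\zeta=(\zeta_{1},\ldots,\zeta_{N})$, a section of the sum of $N$ copies of $L^{2}(G)$. Summing over $n$ gives $d_{\zeta,\zeta}^{2}\leq 12M^{2}+4$ on $K$. On the other hand, $\norm{\zeta(u)}\geq c$ on $X$, where $c=N^{1/2}/(2M)$. Put $\xi(u)=\zeta(u)/\max(\norm{\zeta(u)},c)$ for $u\in G^{0}$, and let $h=(\xi,\xi)$. Then $h\in P(G)\cap C_{c}(G)$ and $h\leq 1$ on $G^{0}$. On $K$,
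\[ |h-1|\leq d_{\xi,\xi}\leq 2d_{\zeta,\zeta}/c\leq 4M(12M^{2}+4)^{1/2}N^{-1/2}. \]
Since $K$ and $N$ are arbitrary, $G$ is amenable.
\end{proof}

Problem (v) of \cite{pat} also asks whether $B(G)$ is the multiplier algebra of $A(G)$ when $G$ is amenable. The answer is no.

\begin{example}
Let $X$ be the topological disjoint union of a convergent sequence $\{y_{1},y_{2},\ldots,y_{\infty}\}$ and a discrete set $\{z_{1},z_{2},\ldots\}$. The pair groupoid $G=X\times X$ is amenable. Let $\phi$ be the characteristic function of $\{(y_{n},z_{n}):n<\infty\}$, and let $\phi_{N}$ be that of the first $N$ of these points. Using the trivial bundle $X\times\C^{N}$, we see that $\norm{\phi_{N}}\leq 1$. For $\psi\in A_{sp}(G)$, we have $\phi\psi=\phi_{N}\psi$ for large $N$. So $\phi$ is a contractive multiplier of $A(G)$. But if $\phi=(\xi,\eta)$, then
\[ 1=|\phi(y_{n},z_{n})-\phi(y_{\infty},z_{n})|\leq\norm{\xi}\,d_{\eta,\eta}(y_{n},y_{\infty})\to 0. \]
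So $\phi\notin B(G)$.
\end{example}

\section*{Some open problems}

The arguments above leave the following questions unanswered.
\begin{itemize}
\item[(i)] Is every element of $A(G)$ a single coefficient of $E^{2}$? Theorem~\ref{th:norm} shows only that such coefficients are dense.
\item[(ii)] For which $G$ does the equality $\norm{.}=\norm{.}_{cb}$ extend from $A(G)$ to $B(G)$?
\item[(iii)] Does the Banach algebra $B(G)$ determine $G$ up to half-isomorphism?
\item[(iv)] What are the contractive homomorphisms from $A(H)$ into $B(G)$?
\end{itemize}

\end{document}
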